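\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Ent}{\mathbf H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[An exact entropy form of Pyber's bound]{An exact entropy form of
Pyber's base size bound, and bases for groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that the entropy of an arbitrary random element $X$ of a
  primitive permutation group $G$ of degree $n$ is at most
  $\log|G|/\log n$ times the average entropy of the image of a point
  under $X$. The constant is optimal for every $G$, and the proof does
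  not use the classification of finite simple groups. More generally, we
  determine the optimal constant for every transitive group, and we
  extend the sharp permanent inequality of Bristiel and Caputo to all
  permutation groups. The method also applies to groups of finite Morley
  rank, for which no classification is available. For a definably
  primitive group $G$ on a set of rank $n\geq 1$ it gives
  $\rk G/n\leq b(G)\leq (\rk G/n)(1+\ln n)+2$, which is the analogue of
  Pyber's base size conjecture up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

A base for a permutation group $G$ on a set $\Omega$ is a subset of
$\Omega$ which is fixed pointwise only by the identity. We write $b(G)$
for the least size of a base. If $\Omega$ has finite size $n>1$, then an
element of $G$ carries $\log|G|$ bits of information, while the image of
a point carries at most $\log n$ bits. Hence $b(G)\geq\log|G|/\log n$.
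(We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural
logarithm. Groups act on the left.)

Pyber \cite{Pyber} conjectured that for primitive groups this estimate is
correct up to a constant factor. After work of Liebeck and Shalev
\cite{LS99,LS02}, Burness and Seress \cite{BS} and others, the proof was
completed by Duyan, Halasi and Mar\'oti \cite{DHM}. Halasi, Liebeck and
Mar\'oti \cite{HLM} then showed that $b(G)\leq 2\log|G|/\log n+24$, and
that the factor $2$ cannot be lowered. These proofs go through the types
of primitive groups one at a time, and they depend on the Classification
of Finite Simple Groups (CFSG).

One would like a general reason why the points of a primitive group carry
information so efficiently. To make this precise, let $X$ be a random
element of a transitive group $G$, with an arbitrary distribution, and
let $\Ent$ denote Shannon entropy. If $\Sigma$ is a base, then
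$\Ent(X)\leq\sum_{\omega\in\Sigma}\Ent(X\omega)$. Averaging over the
images of a smallest base, we get
\begin{equation}\label{eq:base}
  \Ent(X)\leq b(G)\cdot\frac1n\sum_{\omega\in\Omega}\Ent(X\omega).
\end{equation}
Our first result identifies the least number which can replace $b(G)$
here. The orbits of a normal subgroup $N$ of $G$ have a common length
$|N\omega|$, and we put
\[
  \beta(G)=\max_{1\neq N\trianglelefteq G}\frac{\log|N|}{\log|N\omega|}.
\]

\begin{thm}\label{thm:main}
  Let $G$ be a transitive permutation group on a finite set $\Omega$ of
  size $n>1$. Then every random element $X$ of $G$ satisfies
  \[
    \Ent(X)\leq\beta(G)\cdot\frac1n\sum_{\omega\in\Omega}\Ent(X\omega),
  \]
  and $\beta(G)$ is the least constant with this property. If $G$ is
  primitive, or more generally quasi-primitive, then
  $\beta(G)=\log|G|/\log n$.
\end{thm}

Thus for entropy Pyber's ratio is the exact answer, with no
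multiplicative or additive loss. For imprimitive groups the gap between
\eqref{eq:base} and Theorem \ref{thm:main} is unbounded, since there are
transitive groups with $\beta(G)\leq4$ and $b(G)$ arbitrarily large
(Proposition \ref{prop:example}).

The closest earlier result is due to Bristiel and Caputo \cite{BrCa}.
They used a martingale argument to prove sharp entropy inequalities for
$\sym(n)$, among them the case of Theorem \ref{thm:main} where
$G=\sym(n)$ acts naturally. From this they deduced a bound for permanents
which had been conjectured by Carlen, Lieb and Loss \cite{CLL}, by
Samorodnitsky \cite{Sam} and by Caputo. We obtain the corresponding sharp
bound for every permutation group. For $G\leq\sym(n)$ and an $n$-by-$n$
matrix $A=(a_{ij})$, let
\[
  \per_G(A)=\sum_{g\in G}\prod_{i=1}^n a_{i,g(i)}.
\]

\begin{thm}\label{thm:per}
  Let $G\leq\sym(n)$ and $p>0$. The least constant $C$ such that
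  \[
    \per_G(A)\leq C\prod_{i=1}^n\Big(\sum_{j=1}^n a_{ij}^p\Big)^{1/p}
  \]
  for all non-negative matrices $A$ is
  \[
    C=\max_{N\trianglelefteq G}\ |N|\prod_{i=1}^n|Ni|^{-1/p}.
  \]
  In particular, $C=\max\{1,\,|G|\,n^{-n/p}\}$ if $G$ is primitive.
\end{thm}

Since our argument uses no classification, it can be carried over to a
setting where none is known. Groups of finite Morley rank are groups
whose definable sets have a well-behaved integer dimension, denoted by
$\rk$. Algebraic groups over algebraically closed fields are the basic
examples, and the Cherlin--Zilber conjecture predicts that there are no
other infinite simple ones. Borovik and Cherlin \cite{BC} proved that the
rank of a definably primitive permutation group of finite Morley rank is
bounded in terms of the rank $n$ of the underlying set. Borovik and
Deloro \cite{BD} asked for sharp bounds on the base sizes of these
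groups, with the finite case as a model. The analogue of Pyber's
conjecture would say that $b(G)=O(\rk G/n)$. For simple algebraic groups,
base sizes were calculated by Burness, Guralnick and Saxl \cite{BGS},
using the classification of maximal subgroups. In general we prove the
following.

\begin{thm}\label{thm:fmr}
  Let $G$ be a definably primitive permutation group of finite Morley
  rank on a set $\Omega$ of rank $n\geq1$.
  \begin{enumerate}
  \item If $S$ is a non-empty definable subset of $G$, then
    \[
      \rk S\leq\frac{\rk G}{n}\,\rk(S\cdot x)
    \]
    for all $x\in\Omega$ outside a definable set of rank less than $n$.
  \item We have
    \[
      \frac{\rk G}{n}\leq b(G)\leq\frac{\rk G}{n}\,(1+\ln n)+2.
    \]
  \item Let $0<\varepsilon\leq 1$. If every non-trivial conjugacy class
    of $G$ has rank at least $\varepsilon\rk G$, then
    $b(G)\leq 2\ln(2/\varepsilon)\,(\rk G/n)+2$.
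  \end{enumerate}
\end{thm}

Part (1) is exact, and part (3) is Pyber's bound for groups without small
conjugacy classes. Part (2) falls short of the full analogue of Pyber's
conjecture by the factor $1+\ln n$, which we have not been able to
remove. Similarly, Theorem \ref{thm:main} does not yield a CFSG-free
proof of Pyber's conjecture for finite groups. We deduce part (2) from a
bound for transitive groups, and in that generality a logarithmic factor
is necessary.

All three theorems come from one principle: the inequality in question
has an extremal case which is a normal subgroup. The idea of multiplying
independent extremizers goes back to Ball's convolution argument for the
Brascamp--Lieb inequality (see \cite{BCCT}). For families of
homomorphisms of finite groups, the extremality of subgroups was shown by
Christ \cite{Christ} in the abelian case and by Bennett and Jeong
\cite[Section 6]{BJ} in general. A related use of the chain rule is the
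fibring lemma of Gowers, Green, Manners and Tao \cite{GGMT}. These
results do not apply here, since the maps $g\mapsto g\omega$ are not
homomorphisms. The new observation is that the identity
$(gh)\omega=g(h\omega)$ is an adequate substitute once we average over
$\omega$, or take $\omega$ to be generic.

In Section \ref{sec:finite} we prove Theorems \ref{thm:main} and
\ref{thm:per} and draw some consequences for orbits. Section
\ref{sec:fmr} treats groups of finite Morley rank and contains the proof
of Theorem \ref{thm:fmr}. In Section \ref{sec:example} we construct the
imprimitive examples mentioned above.

\section{The entropy of a random element of a permutation group}
\label{sec:finite}

In this section all groups and sets are finite. We use two basic
properties of entropy. The first is the chain rule
$\Ent(U,V)=\Ent(V)+\Ent(U\mid V)$. The second is that
$\Ent(U\mid V)\leq\Ent(U\mid f(V))$ for every function $f$.

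Let $G$ act on $\Omega$, not necessarily transitively or faithfully. Fix
a function $w:\Omega\to[0,\infty)$ which is constant on the orbits of
$G$. For a random element $X$ of $G$ put
\[
  \Phi(X)=\Ent(X)-\sum_{\omega\in\Omega}w(\omega)\Ent(X\omega).
\]
This is a continuous function of the distribution of $X$. If $Z$ is
another random variable, put
\[
  \Phi(X\mid Z)=\Ent(X\mid Z)-
  \sum_{\omega\in\Omega}w(\omega)\Ent(X\omega\mid Z).
\]
This is a weighted average of the values of $\Phi$ at the conditional
distributions of $X$ given $Z=z$.

\begin{lem}\label{lem:double}
  Let $X$ and $Y$ be independent random elements of $G$.
  \begin{enumerate}
  \item For all $a,b\in G$ we have $\Phi(aXb)=\Phi(X)$.
  \item We have $\Phi(X)+\Phi(Y)\leq\Phi(XY)+\Phi(Y\mid XY)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (1) follows from $\Ent(aXb)=\Ent(X)$,
  $\Ent(aXb\omega)=\Ent(X(b\omega))$ and $w(b\omega)=w(\omega)$.

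  For part (2) let $Z=XY$. The pairs $(X,Y)$ and $(Z,Y)$ determine each
  other, so
  \begin{equation}\label{eq:total}
    \Ent(X)+\Ent(Y)=\Ent(Z)+\Ent(Y\mid Z).
  \end{equation}
  For each $\omega\in\Omega$ we have
  \begin{align*}
    \Ent(Z\omega)+\Ent(Y\omega\mid Z)
    &\leq\Ent(Z\omega)+\Ent(Y\omega\mid Z\omega)\\
    &=\Ent(Y\omega)+\Ent(Z\omega\mid Y\omega)\\
    &=\Ent(Y\omega)+
      \sum_{\delta\in\Omega}\PP(Y\omega=\delta)\,\Ent(X\delta).
  \end{align*}
  The last step holds because $Z\omega=X(Y\omega)$ and $X$ is independent
  of $Y$. Since $w$ is constant on orbits,
  \[
    \sum_{\omega}w(\omega)\,\PP(Y\omega=\delta)
    =\EE\,w(Y^{-1}\delta)=w(\delta).
  \]
  Multiplying by $w(\omega)$ and summing over $\omega$, we therefore
  obtain
  \[
    \sum_\omega w(\omega)\big(\Ent(Z\omega)+\Ent(Y\omega\mid Z)\big)
    \leq\sum_\omega w(\omega)\big(\Ent(Y\omega)+\Ent(X\omega)\big).
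  \]
  Together with \eqref{eq:total}, this gives part (2).
\end{proof}

\begin{thm}\label{thm:normal}
  The maximum of $\Phi$ over all random elements of $G$ is
  \[
    \max_{N\trianglelefteq G}
    \Big(\log|N|-\sum_{\omega\in\Omega}w(\omega)\log|N\omega|\Big).
  \]
\end{thm}

\begin{proof}
  The expression in brackets is the value of $\Phi$ at the uniform
  distribution on $N$. So we must show that the maximum is attained at
  such a distribution.

  By compactness, $\Phi$ has a maximum $\varphi$. Call $X$ extremal if
  $\Phi(X)=\varphi$. If $X$ and $Y$ are independent and extremal, then
  Lemma \ref{lem:double}(2) gives
  \[
    2\varphi\leq\Phi(XY)+\Phi(Y\mid XY)\leq\Phi(XY)+\varphi.
  \]
  Hence a product of independent extremal elements is extremal.

  Let $X$ be extremal, with support $S$. By Lemma \ref{lem:double}(1) we
  may assume that $1\in S$. Let $N$ be the normal closure of $S$ in $G$.
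  Take independent copies $X_g$ of $X$, one for each $g\in G$, and let
  \[
    Y=\prod_{g\in G}gX_gg^{-1},
  \]
  with the factors in any fixed order. Each factor is extremal, and so
  $Y$ is extremal. The support of $Y$ lies in $N$. Since $1\in S$, it
  contains $1$ and every conjugate of $S$. The random walk on $N$ whose
  steps are independent copies of $Y$ is therefore irreducible and
  aperiodic, so its distribution converges to the uniform distribution on
  $N$. After any positive number of steps the position of the walk is
  extremal. By continuity, so is the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Apply Theorem \ref{thm:normal} with the constant function $w=c/n$,
  where $c\geq0$. It shows that
  $\Ent(X)\leq(c/n)\sum_\omega\Ent(X\omega)$ holds for all $X$ if and
  only if $\log|N|\leq c\log|N\omega|$ holds for all
  $N\trianglelefteq G$, that is, if and only if $c\geq\beta(G)$. If $G$
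  is quasi-primitive, then $|N\omega|=n$ whenever $N\neq1$, and the
  maximum defining $\beta(G)$ is attained at $N=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
  Let $C$ be the maximum in the statement. We use the standard duality
  between entropy inequalities and inequalities of Brascamp--Lieb type
  \cite{CC}. We may assume that $\per_G(A)>0$. Define a random element
  $X$ of $G$ by
  \[
    \PP(X=g)=\frac{1}{\per_G(A)}\prod_{i}a_{i,g(i)}.
  \]
  By the definition of entropy, and by Theorem \ref{thm:normal} with
  $w=1/p$,
  \begin{align*}
    \log\per_G(A)&=\Ent(X)+\sum_i\EE\log a_{i,X(i)}\\
    &\leq\log C+\frac1p\sum_i
      \Big(\Ent(X(i))+\EE\log a_{i,X(i)}^p\Big).
  \end{align*}
  Write $\pi_{ij}=\PP(X(i)=j)$. By concavity of the logarithm, the $i$th
  term of the last sum satisfies
  \[
    \sum_{j:\,\pi_{ij}>0}\pi_{ij}\log\frac{a_{ij}^p}{\pi_{ij}}
    \leq\log\sum_j a_{ij}^p.
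  \]
  This proves the inequality.

  Given $N\trianglelefteq G$, let $a_{ij}=1$ if $j\in Ni$ and $a_{ij}=0$
  otherwise. Then $\per_G(A)\geq|N|$ and $\sum_ja_{ij}^p=|Ni|$, so no
  smaller constant is possible. The last assertion holds because the
  non-trivial normal subgroups of a primitive group are transitive.
\end{proof}

For uniform distributions, Theorem \ref{thm:main} gives an inequality of
Loomis--Whitney type for arbitrary sets of permutations.

\begin{cor}\label{cor:sets}
  Let $G$ be a primitive permutation group of degree $n>1$ on $\Omega$,
  and let $S$ be a non-empty subset of $G$. Then
  \[
    \Big(\prod_{\omega\in\Omega}|S\omega|\Big)^{1/n}
    \geq|S|^{\log n/\log|G|}.
  \]
\end{cor}

\begin{proof}
  Let $X$ be uniform on $S$. Then $\Ent(X)=\log|S|$ and
  $\Ent(X\omega)\leq\log|S\omega|$.
\end{proof}

We note two special cases. The first strengthens, for primitive groups,
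the familiar inequality $m\,b(G)\geq n$ for the minimal degree $m$.

\begin{cor}
  Let $G$ be a primitive permutation group of degree $n>1$, with minimal
  degree $m$ and point stabilizer $H$.
  \begin{enumerate}
  \item We have $m\log|G|\geq n\log n$.
  \item The group $H$ has an orbit of length at least
    $\min\{|H|,n\}^{1/2}$. In particular, an irreducible linear group $H$
    on a non-zero finite vector space $V$ over a prime field has an orbit
    of length at least $\min\{|H|,|V|\}^{1/2}$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Some element $g$ of prime order $p$ moves exactly $m$ points. Corollary
  \ref{cor:sets} with $S=\langle g\rangle$ gives
  $p^{m/n}\geq p^{\log n/\log|G|}$, which is (1). With $S=H$ it gives a
  point $\omega$ such that
  \[
    \log|H\omega|\geq\frac{\log|H|\,\log n}{\log|H|+\log n}
    \geq\frac12\min\{\log|H|,\log n\}.
  \]
  For the last assertion take $G=V\rtimes H$.
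\end{proof}

\section{The case of finite Morley rank}\label{sec:fmr}

\subsection{Conventions and notation}

Let $G$ be a group of finite Morley rank, possibly with additional
structure. Definable sets may involve parameters and quotients by
definable equivalence relations. Throughout this section $G$ acts
faithfully on the set $\Omega$ of cosets of a definable subgroup, and we
assume that
\begin{equation}\label{eq:hyp}
  \Omega\text{ has Morley rank }n\geq1\text{ and Morley degree }1.
\end{equation}
The condition on the degree holds whenever the connected component
$G^\circ$ is transitive.

For a tuple $a$ and a set of parameters $A$, we write $\rk(a/A)$ for the
Morley rank of the type of $a$ over $A$. We say that $a$ is independent
from $B$ over $A$ if $\rk(a/A,B)=\rk(a/A)$. We use the usual calculus of
independence, the elementary properties of connected components, and the
following standard facts about groups of finite Morley rank (see
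\cite[Chapters 2 and 4]{Poizat} and \cite[Chapters 4 and 5]{BN}).

\begin{enumerate}
\item[(R1)] Rank is additive: $\rk(a,b/A)=\rk(b/A)+\rk(a/A,b)$. In
  particular, if a definable surjection $S\to T$ has all fibres of rank
  $r$ (of rank at most $r$), then $\rk S$ is equal to (at most)
  $\rk T+r$.
\item[(R2)] Rank is definable: in a definable family of sets $S_b$, the
  parameters $b$ with $\rk S_b=r$ form a definable set.
\item[(R3)] Let $q$ be the type of an element of $G$ over a model $M$.
  Let $s\in G$, and let $h$ realize $q$ and be independent from $s$ over
  $M$. The condition that $sh$ realizes $q$ and is independent from $s$
  over $M$ does not depend on the choice of $h$. The elements $s$
  satisfying it form an $M$-definable subgroup $\stab(q)$.
\end{enumerate}

We denote the action by $g\cdot x$. The orbits of a definable normal
subgroup $N$ have a common rank. If this rank is $0$, then $N^\circ$
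fixes every point, so $N$ is finite. Hence we may define
\[
  \beta(G)=\max_N\frac{\rk N}{\rk(N\cdot x)},
\]
where $N$ runs over the infinite definable normal subgroups of $G$.
Taking $N=G$, we see that $\beta(G)\geq\rk G/n\geq1$.

By (R2), it is a first-order condition on $b$ that $S_b$ be a normal
subgroup of a given rank with orbits of a given rank. So $\beta(G)$ does
not change in an elementary extension. When working with types we pass to
a sufficiently saturated extension, we name the parameters which define
the action, and we use only small sets of parameters.

A point $x\in\Omega$ is generic over $A$ if $\rk(x/A)=n$. By
\eqref{eq:hyp}, all such points have the same type over $A$.

\subsection{Extremal types}

Fix a real number $c>0$. For $g\in G$ and a set of parameters $A$, put
\[
  \Phi(g/A)=\rk(g/A)-c\,\rk(g\cdot x/A,x),
\]
where $x$ is generic over $A,g$. This number depends only on the type of
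$g$ over $A$.

\begin{lem}\label{lem:types}
  The function $\Phi$ has the following properties.
  \begin{enumerate}
  \item If $A\subseteq B$ and $g$ is independent from $B$ over $A$, then
    $\Phi(g/B)=\Phi(g/A)$.
  \item If $a,b\in G$ are definable over $A$, then
    $\Phi(agb/A)=\Phi(g/A)$.
  \item If $g$ and $h$ are independent over $A$, then
    \[
      \Phi(g/A)+\Phi(h/A)\leq\Phi(gh/A)+\Phi(h/A,gh).
    \]
  \item Let $K$ be an $A$-definable subgroup, let $u\in K$ satisfy
    $\rk(u/A)=\rk K$, and let $x$ be generic over $A,u$. Then
    $\rk(u\cdot x/A,x)=\rk(K\cdot x)$, and so
    $\Phi(u/A)=\rk K-c\,\rk(K\cdot x)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $x$ be generic over $B,g$. Then $(g,x)$ is independent from $B$
  over $A$, and hence so is $(x,g\cdot x)$. Subtracting
  $\rk(x/B)=\rk(x/A)=n$ from the rank of this pair, we get
  $\rk(g\cdot x/B,x)=\rk(g\cdot x/A,x)$.

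  (2) If $x$ is generic over $A,g$, then so is $y=b\cdot x$. Over $A$,
  the points $x$ and $y$ are interdefinable, and so are $agb\cdot x$ and
  $g\cdot y$.

  (3) Put $z=gh$. By (R1),
  \begin{equation}\label{eq:ranks}
    \rk(g/A)+\rk(h/A)=\rk(z,h/A)=\rk(z/A)+\rk(h/A,z).
  \end{equation}
  Let $x$ be generic over $A,g,h$. Then $y=h\cdot x$ is also generic over
  $A,g,h$, and $z\cdot x=g\cdot y$. Therefore
  \begin{align*}
    \rk(z\cdot x/A,x)+\rk(h\cdot x/A,z,x)
    &\leq\rk(z\cdot x/A,x)+\rk(y/A,x,z\cdot x)\\
    &=\rk(y/A,x)+\rk(g\cdot y/A,x,y)\\
    &\leq\rk(h\cdot x/A,x)+\rk(g\cdot y/A,y).
  \end{align*}
  Together with \eqref{eq:ranks}, this gives (3).

  (4) By the symmetry of independence, $\rk(u/A,x)=\rk K$. The element
  $u$ lies in a coset of $K_x$ which is definable over $A,x,u\cdot x$.
  Hence (R1) gives
  \[
    \rk(u\cdot x/A,x)\geq\rk K-\rk K_x=\rk(K\cdot x).
  \]
  The reverse inequality holds because $u\cdot x\in K\cdot x$.
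\end{proof}

The next result is the counterpart of Theorem \ref{thm:normal}. The
random walk is replaced by a standard stabilizer argument (compare
\cite{Ziegler}).

\begin{thm}\label{thm:normaltypes}
  There is a connected definable normal subgroup $N$ of $G$ such that
  $\Phi(g/A)\leq\rk N-c\,\rk(N\cdot x)$ for all $g$ and $A$.
\end{thm}

\begin{proof}
  The function $\Phi$ takes only finitely many values. Let $\varphi$ be
  the largest, and call $g$ extremal over $A$ if $\Phi(g/A)=\varphi$. By
  Lemma \ref{lem:types}(3), if two elements are extremal and independent
  over $A$, then their product is extremal over $A$.

  Choose $g$ and $A$ such that $g$ is extremal over $A$ and $r=\rk(g/A)$
  is as large as possible. By Lemma \ref{lem:types}(1) we may assume that
  $A$ is a model $M$. Let $q$ be the type of $g$ over $M$, and let
  $N=\stab(q)^\circ$. This subgroup is $M$-definable.

  We claim that $\rk N\geq r$. Let $h$ realize $q$ and be independent
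  from $g$ over $M$, and put $z=gh$. Then $z$ is extremal over $M$, so
  $\rk(z/M)\leq r$. On the other hand $\rk(g,z/M)=\rk(g,h/M)=2r$. It
  follows that $\rk(z/M)=\rk(g/M,z)=r$. Let $(g',h')$ have the same type
  as $(g,h)$ over $M,z$, and be independent from $(g,h)$ over $M,z$. Then
  $g'h'=z$ and $\rk(g,g',z/M)=3r$, so $g$, $g'$ and $z$ are independent
  over $M$. Consequently $h=g^{-1}z$ and $h'=g'^{-1}z$ both have rank $r$
  over $M,g,g'$. Put $s=g'^{-1}g$. Then $h$ and $sh=h'$ both realize $q$,
  and each is independent from $s$ over $M$. Thus $s\in\stab(q)$, and
  \[
    \rk N\geq\rk(s/M)\geq\rk(s/M,g')=\rk(g/M,g')=r.
  \]

  Next we claim that $\rk N=r$ and that a generic element of $N$ is
  extremal over $M$. Take $u\in N$ with $\rk(u/M,h)=\rk N$. Then $h$ is
  independent from $u$ over $M$, so $uh$ realizes $q$. Hence
  \[
    r=\rk(uh/M)\geq\rk(uh/M,h)=\rk N\geq r.
  \]
  So $\rk N=r$, and $uh$ is independent from $h$ over $M$. Parts (1) and
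  (2) of Lemma \ref{lem:types} now give
  \[
    \Phi(u/M)=\Phi(u/M,h)=\Phi(uh/M,h)=\Phi(uh/M)=\varphi.
  \]

  Finally we claim that $N$ is normal. Let $a$ be an element of $G$ lying
  in $M$. Let $u'$ have the same type as $u$ over $M$ and be independent
  from $u$ over $M$. By Lemma \ref{lem:types}(2), the element
  $v=au'a^{-1}$ is extremal over $M$. Hence so is $uv$, and
  $\rk(uv/M)\leq r$. The set
  \[
    \{t\in N\mid t^{-1}uv\in aNa^{-1}\}=u\,(N\cap aNa^{-1})
  \]
  is definable over $M,uv$ and contains $u$. Therefore
  \[
    2r=\rk(u,v/M)=\rk(uv/M)+\rk(u/M,uv)\leq r+\rk(N\cap aNa^{-1}).
  \]
  Since $N$ and $aNa^{-1}$ are connected of rank $r$, they are equal. As
  $M$ is an elementary substructure and $N$ is $M$-definable, $N$ is
  normal in $G$.

  By Lemma \ref{lem:types}(4), $\varphi=\Phi(u/M)=\rk N-c\,\rk(N\cdot x)$.
\end{proof}

\begin{cor}\label{cor:definable}
  Assume \eqref{eq:hyp}, and let $S$ be a non-empty definable subset of
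  $G$. Then $\rk S\leq\beta(G)\rk(S\cdot x)$ for all $x\in\Omega$ outside
  a definable set of rank less than $n$.
\end{cor}

\begin{proof}
  Take $c=\beta(G)$. Then Theorem \ref{thm:normaltypes} shows that
  $\Phi\leq0$. Let $S$ be definable over $A$, choose $g\in S$ with
  $\rk(g/A)=\rk S$, and let $x$ be generic over $A,g$. Then
  \[
    \rk S\leq\beta(G)\rk(g\cdot x/A,x)\leq\beta(G)\rk(S\cdot x).
  \]
  By (R2), the points satisfying the required inequality form an
  $A$-definable set. This set contains a generic point, so by
  \eqref{eq:hyp} its complement has rank less than $n$. This conclusion
  involves only the parameters defining $S$, so it also holds in the
  original structure.
\end{proof}

\subsection{Bases and products of point stabilizers}

To pass from a finite stabilizer to a trivial one we need the following
known fact (see \cite{BC}), for which we include a proof.

\begin{lem}\label{lem:fix}
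  Assume \eqref{eq:hyp}. Then the fixed points of a non-identity element
  of $G$ form a set of rank less than $n$.
\end{lem}

\begin{proof}
  Let $D$ consist of the elements whose sets of fixed points have rank
  $n$. By (R2) and \eqref{eq:hyp}, $D$ is a normal subgroup which is
  definable without further parameters. If $u\in D$ and $x$ is generic
  over $u$, then $u\cdot x=x$. By Lemma \ref{lem:types}(4), the orbits of
  $D$ have rank $0$, so $D$ is finite. Finitely many definable subsets of
  $\Omega$ of rank $n$ have a common point, so $D$ fixes a point. Being
  normal in the transitive group $G$, it is trivial.
\end{proof}

The proof of the next theorem is the usual greedy construction of a base,
as analysed for finite groups by Blaha \cite{Blaha}. Corollary
\ref{cor:definable} supplies the large orbit needed at each step.

\begin{thm}\label{thm:transitive}
  Assume \eqref{eq:hyp}, and write $\beta=\beta(G)$. Then
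  \[
    \beta\leq b(G)\leq\beta(1+\ln n)+2.
  \]
  If $0<\varepsilon\leq1$ and every non-trivial conjugacy class of $G$
  has rank at least $\varepsilon\rk G$, then
  $b(G)\leq2\beta\ln(2/\varepsilon)+2$.
\end{thm}

\begin{proof}
  A base of size $b$ embeds each definable normal subgroup definably in a
  product of $b$ of its orbits. This gives the lower bound.

  Put $K_0=G$. Given $K_i$, use Corollary \ref{cor:definable} to choose
  $x_{i+1}\in\Omega$ with $\rk(K_i\cdot x_{i+1})\geq\rk K_i/\beta$, and
  let $K_{i+1}$ be the stabilizer of $x_{i+1}$ in $K_i$. Then
  \begin{equation}\label{eq:decay}
    \rk K_{i+1}\leq(1-1/\beta)\rk K_i,
    \qquad\text{and so}\qquad
    \rk K_i\leq e^{-i/\beta}\rk G.
  \end{equation}
  Since $\rk G\leq\beta n$, we have $\rk K_i\leq\beta$ for
  $i=\lceil\beta\ln n\rceil$. By \eqref{eq:decay}, the rank falls by at
  least $1$ at each step as long as it is positive. So after at most
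  $\beta$ further steps the stabilizer is finite. By Lemma \ref{lem:fix},
  some point is moved by all of its non-identity elements. Adding this
  point, we obtain a base of size at most $\beta(1+\ln n)+2$.

  For the last assertion, let $k=\lfloor\beta\ln(2/\varepsilon)\rfloor+1$
  and $K=K_k$. By \eqref{eq:decay}, $2\rk K<\varepsilon\rk G$. Consider
  the definable set
  \[
    T=\{(s,t,g)\in K\times K\times G\mid s\neq1,\ gsg^{-1}=t\}.
  \]
  Every non-empty fibre of $T$ over a pair $(s,t)$ is a coset of
  $C_G(s)$, and so has rank at most $(1-\varepsilon)\rk G$. Hence
  $\rk T<\rk G$, and some $g\in G$ occurs in no triple of $T$. For this
  element $K\cap gKg^{-1}=1$. Thus
  $\{x_1,\ldots,x_k,g\cdot x_1,\ldots,g\cdot x_k\}$ is a base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fmr}]
  The orbits of a definable normal subgroup are the classes of a
  definable $G$-invariant equivalence relation. By definable primitivity,
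  every non-trivial definable normal subgroup is therefore transitive.
  Applied to $G^\circ$, this gives \eqref{eq:hyp}. It also gives
  $\beta(G)=\rk G/n$. Now part (1) follows from Corollary
  \ref{cor:definable}, and parts (2) and (3) from Theorem
  \ref{thm:transitive}.
\end{proof}

Garonzi, Levy, Mar\'oti and Simion \cite{GLMS} studied the dual problem
of writing a finite primitive group as a product of point stabilizers.
Since Theorem \ref{thm:fmr}(1) applies to arbitrary definable sets, it
solves this problem in finite Morley rank, again up to a logarithmic
factor.

\begin{cor}
  Let $G$ be as in Theorem \ref{thm:fmr}. Assume that $G$ is connected
  and has an infinite point stabilizer $H$, and put
  $\gamma=\rk G/\rk H$. Then the least number of point stabilizers whose
  product is $G$ lies between $\gamma$ and $2\gamma\ln n+4$.
\end{cor}

\begin{proof}
  The lower bound is clear. For a non-empty definable subset $S$ of $G$,
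  the set $SG_x$ is the full preimage of $S\cdot x$ under the map
  $g\mapsto g\cdot x$, so it has rank $\rk H+\rk(S\cdot x)$. By Theorem
  \ref{thm:fmr}(1), we can choose $x$ such that
  \[
    \rk G-\rk(SG_x)\leq n-\frac{n\rk S}{\rk G}
    =(1-1/\gamma)(\rk G-\rk S).
  \]
  Start with $S=H$, for which $\rk G-\rk S=n$, and repeat this step. We
  obtain a product $P$ of at most $\gamma\ln n+2$ point stabilizers with
  $\rk P=\rk G$. As $G$ is connected, $P$ meets $gP^{-1}$ for every
  $g\in G$. Hence $G=PP$.
\end{proof}

\section{Imprimitive permutation groups}\label{sec:example}

We finish by showing that the logarithm in Theorem \ref{thm:transitive}
cannot be removed, even for connected algebraic groups. The same
construction shows that for finite transitive groups $b(G)$ is not
bounded by any function of the constant $\beta(G)$ in Theorem
\ref{thm:main}.

\begin{prop}\label{prop:example}
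  Let $d\geq3$.
  \begin{enumerate}
  \item There is a connected complex algebraic group $G$, acting
    faithfully and transitively on a variety of dimension $n$, such that
    $\beta(G)\leq4$ and $b(G)>d\geq\frac12\log n$.
  \item There is a finite transitive permutation group $G$ such that
    $\beta(G)\leq4$ and $b(G)>d$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $F=\mathbb C$ in case (1), and let $F=\mathbb F_p$ for a prime
  $p>d$ in case (2). Let $V_i$ be the space of forms of degree $i$ over
  $F$ in the variables $t_0,\ldots,t_d$. The group $L=SL(d+1,F)$ acts
  irreducibly on $V=V_d$. The kernel of this action consists of scalars
  $\lambda$ with $\lambda^d=\lambda^{d+1}=1$, so the action is faithful.
  Let $U=t_0V_{d-1}$. Then
  \[
    \dim V=\binom{2d}{d}\geq d^2+2d
    \qquad\text{and}\qquad
    \dim U=\binom{2d-1}{d}=\frac12\dim V.
  \]

  Let $G=V\rtimes L$ act on the cosets of $U$. Since $V$ is irreducible
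  and $C_G(V)=V$, every non-trivial normal subgroup of $G$ (closed, in
  case (1)) contains $V$. In particular the action is faithful. In case
  (1), the orbits of such a subgroup have dimension at least
  $\frac12\dim V$, while $\dim G\leq2\dim V$. In case (2), the orbits
  have length at least $|V|^{1/2}$, while $|G|\leq|V|^2$. In both cases
  $\beta(G)\leq4$.

  The point stabilizers are the subspaces $\ell V_{d-1}$, where $\ell$ is
  a non-zero linear form. Any $d$ of them, say
  $\ell_1V_{d-1},\ldots,\ell_dV_{d-1}$, contain the non-zero form
  $\ell_1\cdots\ell_d$. Hence $b(G)>d$. Finally, in case (1) we have
  $n\leq\dim G\leq2\binom{2d}{d}\leq4^d$.
\end{proof}

A proof of the full analogue of Pyber's conjecture in finite Morley rank
must therefore use more about a primitive group than the value of
$\beta(G)$.

\end{document}
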